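\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm,bottom=20mm,top=20mm,footskip=10mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qu}[thm]{Question}
\newtheorem{clm}{Claim}

\newcommand{\Sym}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{On permutons with few copies of a pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Garbe, Hladk\'y, Kun and Pek\'arkov\'a showed that if a permuton avoids a pattern $A$ of order $k$, then almost all of its fibers are supported on at most $k-1$ points. We extend this to arbitrary permutons, with a bound that is optimal up to a constant factor for every pattern. If every choice of $k-1$ graphs of functions leaves mass $\eps$ at vertical distance at least $s$, then $A$ has density $\Omega(s^{k-1}\eps^{\kappa})$. Here $\kappa=k-1$ if the first and last entries of $A$ differ by one, and $\kappa=k$ otherwise. The same method lowers the exponent in the permutation removal lemma from $2^{2^{O(k)}}$ to $k^2+k$. We show that for some patterns a quadratic exponent is necessary.
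\end{abstract}

\section{Introduction}\label{sec:intro}

This paper determines how many copies of a pattern are forced when a permuton departs from the structure that pattern-avoiding permutons must have. Let $\Sym(n)$ denote the set of permutations of $[n]$. We identify $\pi\in\Sym(n)$ with the set of points $(i,\pi(i))$. A \emph{copy} of a pattern $A\in\Sym(k)$ is a set of points $(x_1,y_1),\dots,(x_k,y_k)$ with $x_1<\dots<x_k$ whose heights $y_i$ are ordered in the same way as the numbers $A(i)$. The \emph{density} $t(A,\pi)$ is the number of copies of $A$ in $\pi$ divided by $\binom nk$. A point set without a copy of $A$ is \emph{$A$-avoiding}.

Limits of permutations are described by \emph{permutons}~\cite{HKMRS,KP}, the Borel probability measures on $[0,1]^2$ both of whose marginals are the Lebesgue measure $\lambda$. For a permuton $\Gamma$, the density $t(A,\Gamma)$ is the probability that $k$ independent points with law $\Gamma$ form a copy of $A$. The \emph{fiber} $\Gamma_x$ is the conditional law of the second coordinate given that the first one equals $x$. Following~\cite{GHKP}, we call a measure supported on at most $\ell$ points an \emph{$\le\ell$-molecule}. Our starting point is the following theorem.

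\begin{thm}[Garbe, Hladk\'y, Kun and Pek\'arkov\'a~\cite{GHKP}]\label{thm:old}
Let $A\in\Sym(k)$, and let $\Gamma$ be a permuton with $t(A,\Gamma)=0$. Then $\Gamma_x$ is an $\le(k-1)$-molecule for almost every $x$.
\end{thm}

They also showed that $k-1$ cannot be lowered for any pattern. Their proof uses the Lebesgue density theorem and gives no estimate when $t(A,\Gamma)$ is small but positive.

To state such an estimate we need to measure how far the fibers are from being molecules. Fix $k\ge2$. For $M\subset[0,1]$ and $s>0$, let $M^{\uparrow s}$ be the set of points of $[0,1]$ at distance less than $s$ from $M$. The \emph{excess at scale $s$} of a finite measure $\gamma$ on $[0,1]$, and of a permuton $\Gamma$, is
\[
e_s(\gamma)=\inf_{|M|\le k-1}\gamma\big([0,1]\setminus M^{\uparrow s}\big),
\qquad
E_s(\Gamma)=\int_0^1 e_s(\Gamma_x)\,\mathrm dx\;.
\]
Thus $E_s(\Gamma)$ is the mass that cannot be covered by the vertical $s$-neighbourhoods of $k-1$ graphs of measurable functions. The answer depends on the pattern through the number
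\[
\kappa(A)=\begin{cases}k-1&\text{if }|A(1)-A(k)|=1,\\ k&\text{otherwise.}\end{cases}
\]
Our main result is as follows.

\begin{thm}\label{thm:main}
For every $k\ge2$ there are $c,C>0$ such that the following holds for all $A\in\Sym(k)$. Every permuton $\Gamma$ satisfies
\begin{equation}\label{eq:main}
t(A,\Gamma)\ge c\,s^{k-1}E_s(\Gamma)^{\kappa(A)}\qquad\text{for all }s\in(0,1]\;.
\end{equation}
Conversely, for all $s,\eps\in(0,\frac1{4k}]$ there is a permuton $\Gamma$ with $E_s(\Gamma)\ge\eps$ and $t(A,\Gamma)\le C\,s^{k-1}\eps^{\kappa(A)}$.
\end{thm}

Theorem~\ref{thm:old} is the case $t(A,\Gamma)=0$ of~\eqref{eq:main}, because a measure with $k$ points in its support has positive excess at all small scales.

The closest earlier estimate is due to Cooper~\cite[Theorem~3]{Cooper} and concerns finite permutations. The density it requires depends on the number of parts in a regularity partition. That number is of tower type in~\cite{Cooper}, and a permutation regularity lemma with exponentially many parts was later given in~\cite{FLZ}. We replace regularity by the Marcus--Tardos theorem~\cite{MT} and a sampling argument.

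The construction for the second half of Theorem~\ref{thm:main} chooses slopes of segments as in the optimality construction of~\cite{GHKP}. Le, Shi and Wei~\cite{LSW} recently used a related idea for a different problem, removal in the $L_\infty$ distance. They surround one copy of a pattern by segments that create no further copies.

\subsection{The exponent in the removal lemma}\label{ssec:removal}

For $\pi\in\Sym(n)$, let
\[
d_A(\pi)=\min\Big\{\frac1{n^2}\sum_{i=1}^n|\pi(i)-\tilde\pi(i)|\;:\;\tilde\pi\in\Sym(n)\text{ is $A$-avoiding}\Big\}\;.
\]
This is the normalised Spearman's footrule distance to the $A$-avoiding permutations. Using Kendall's tau distance instead changes it by at most a constant factor~\cite{DG}.

The permutation removal lemma states that $d_A(\pi)$ is small whenever $t(A,\pi)$ is. Klimo\v sov\'a and Kr\'al'~\cite{KK} proved it with an Ackermann-type bound. Fox and Wei~\cite{FW1,FW2} obtained a polynomial bound, whose degree is $2^{2^{O(k)}}$ according to~\cite{GHKP}; see~\cite{GS,LSW} for recent accounts. In~\cite{GHKP} the lemma is deduced from Theorem~\ref{thm:old}, without a bound. The method behind Theorem~\ref{thm:main} gives a quadratic degree.

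\begin{thm}\label{thm:removal}
For every $k\ge2$ there is $c>0$ such that for all $A\in\Sym(k)$, $n\ge k$ and $\pi\in\Sym(n)$,
\[
t(A,\pi)\ge c\,d_A(\pi)^{k^2+k}\;.
\]
\end{thm}

The exponents in Theorem~\ref{thm:main} are linear in $k$, and one might expect the same to be possible here. Our last result shows that it is not.

\begin{thm}\label{thm:lower}
There is an absolute constant $c>0$ such that for every sufficiently large $k$ there is a pattern $A\in\Sym(k)$ with the following property. There are permutations $\pi$ for which $d_A(\pi)$ is positive and arbitrarily small, and
\[
t(A,\pi)\le d_A(\pi)^{ck^2}\;.
\]
\end{thm}

So the best exponent valid for all patterns of order $k$ is $\Theta(k^2)$. We do not determine the leading constant.

\section{Notation and preliminaries}\label{sec:prelim}

For sets of numbers, $I<J$ means that every element of $I$ is smaller than every element of $J$. A point lies \emph{over} $I$ if its first coordinate is in $I$. Except in Section~\ref{sec:lower}, implicit constants depend only on $k$.

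Since $M^{\uparrow s}$ is open, the infimum defining $e_s(\gamma)$ may be restricted to sets $M$ of rational numbers. Hence $x\mapsto e_s(\Gamma_x)$ is measurable.

We use two classical results. By the Erd\H os--Szekeres theorem~\cite{ES}, every sequence of $h^2$ distinct numbers has a monotone subsequence of length $h$. The second result is the following.

\begin{thm}[Marcus and Tardos~\cite{MT}]\label{thm:MT}
For every permutation $G$ there is an integer $c_G$ such that, for every $N$, every subset of $[N]^2$ with more than $c_GN$ elements contains a copy of $G$.
\end{thm}

We need a version in which each column has only $k$ points. This is compensated by taking a constant factor more columns.

\begin{lem}\label{lem:grid}
For every $k\ge2$ there is an integer $C_0$ with the following property. Let $m\ge C_0N$, and let $R_1,\dots,R_m$ be $k$-element subsets of $[N]$, none of which contains two consecutive integers. Then there are intervals $I_1<\dots<I_{2k}$ in $[m]$ and $J_1<\dots<J_k$ in $[N]$ such that
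\begin{enumerate}[label=(\roman*)]
\item $J_b$ meets $\bigcup_{i\in I_a}R_i$ for all $a\in[2k]$ and $b\in[k]$, and
\item for each $b<k$ some integer lies strictly between $J_b$ and $J_{b+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G\in\Sym(4k^2)$ have one point in each cell of the division of $[4k^2]^2$ into $2k\times2k$ equal squares. We may assume $c_G\ge k$. Put $C_0=2k\binom{c_G}{k}$, and split the first $C_0N$ sets into $N$ groups of $C_0$ consecutive sets.

If the union of some group has at most $c_G$ elements, then one set occurs $2k$ times in this group. In this case all the intervals can be taken to be singletons.

Otherwise, there are more than $c_GN$ pairs $(x,y)$ such that $y$ lies in the union of the $x$th group. These pairs contain a copy of $G$, which yields $2k$ intervals of indices and $2k$ intervals of $[N]$ satisfying~(i). Keeping every second interval of $[N]$ gives~(ii).
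\end{proof}

Note that by~(i), applied to the pairs $(a,A(a))$, the set $\{(i,y):y\in R_i\}$ contains a copy of every $A\in\Sym(k)$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Proof of the lower bound}

Suppose that $E=E_s(\Gamma)>0$, and put
\[
N=\lceil2/s\rceil\le 3/s,\qquad m=(C_0+1)N,\qquad w=\frac{E}{km}\;.
\]
For an interval $U\subset[0,1]$, let $\Gamma^U$ be the atomless measure $B\mapsto\Gamma(U\times B)$, and let $f(U)=e_s(\Gamma^U)$. Then $f(U)\ge\int_Ue_s(\Gamma_x)\,\mathrm dx$ and $|f(U)-f(U')|\le\lambda(U\triangle U')$.

Starting from $[0,1]$, we repeatedly cut off an initial interval $U$ with $f(U)=kw$. By continuity, this is possible as long as the remaining interval has $f\ge kw$. If the process stopped after fewer than $m$ steps, we would get $E<mkw=E$. So there are intervals $U_1<\dots<U_m$ with $f(U_i)=kw$.

The next step is a greedy procedure from the proof of~\cite[Theorem~3]{Cooper}.

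\begin{clm}\label{clm:sep}
For each $i\in[m]$ there are $k$ intervals of $\Gamma^{U_i}$-measure $w$ at pairwise distance at least $s$.
\end{clm}

\begin{proof}[Proof of Claim]
Let $u_1=0$. As long as $\Gamma^{U_i}([u_b,1])\ge w$, choose $v_b$ with $\Gamma^{U_i}([u_b,v_b])=w$ and set $u_{b+1}=v_b+s$. Suppose that this produces only $j\le k-1$ intervals. The complement of $\{v_1,\dots,v_j\}^{\uparrow s}$ is covered by these intervals and $[u_{j+1},1]$. Hence $f(U_i)<(j+1)w\le kw$, a contradiction.
\end{proof}

We obtain $km$ disjoint rectangles of $\Gamma$-measure $w$, with $k$ of them over each $U_i$. From each we sample a \emph{light} point according to the normalised restriction of $\Gamma$. In the same way we sample a \emph{heavy} point from each of the $N$ \emph{rows} $[0,1]\times[\frac{y-1}N,\frac yN)$. All choices are independent, so almost surely no two points share a coordinate.

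\begin{clm}\label{clm:many}
Almost surely, there are at least $N$ copies of $A$ consisting of light points. If $|A(1)-A(k)|=1$, then there are also at least $N$ copies of $A$ in which the first or the last point is heavy and the other $k-1$ points are light.
\end{clm}

\begin{proof}[Proof of Claim]
Let $R_i\subset[N]$ be the set of rows containing the light points over $U_i$. Since $s\ge2/N$, this set has $k$ elements, no two of them consecutive. Apply Lemma~\ref{lem:grid} to any $C_0N$ of the sets $R_i$. We get a light copy of $A$ from $I_1,\dots,I_k$, and another one, entirely to its right, from $I_{k+1},\dots,I_{2k}$. In both copies the point of value $b$ lies in a row from $J_b$.

Suppose that $\{A(1),A(k)\}=\{v,v+1\}$, and let $z$ be the heavy point of a row between $J_v$ and $J_{v+1}$. If $z$ is to the left of the second copy, it can replace the first point of that copy. Otherwise $z$ is to the right of the first copy, and it can replace the last point of that copy.

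Thus any $C_0N$ of the intervals $U_i$ provide a copy of the required kind. We discard one interval containing a light point of this copy, and repeat. As $m=C_0N+N$, we find $N$ different copies.
\end{proof}

It remains to take expectations, as is usual in supersaturation arguments (compare~\cite[Section~4]{FG}). The ordered $k$-tuples of points that list a copy of $A$ from left to right form a set of $\Gamma^{\otimes k}$-measure $t(A,\Gamma)/k!$. The laws of the light points add up to at most $\Gamma/w$, and the laws of the heavy points add up to $N\Gamma$. So the first part of Claim~\ref{clm:many} gives $N\le w^{-k}t(A,\Gamma)/k!$, that is,
\[
t(A,\Gamma)\ge k!\,Nw^k=\Omega(s^{k-1}E^k)\;.
\]
If $|A(1)-A(k)|=1$, the second part gives $N\le2Nw^{-(k-1)}t(A,\Gamma)/k!$, that is,
\[
t(A,\Gamma)\ge\tfrac{k!}2\,w^{k-1}=\Omega(s^{k-1}E^{k-1})\;.
\]
This proves~\eqref{eq:main}.

\subsection{Optimality}\label{ssec:opt}

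Reflecting in a horizontal line if necessary, we may assume that $a:=A(1)<A(k)$. In a copy of $A$, we write $z_v$ for the point of value $v$. So $z_a$ is the first point.

Let $\theta=k\eps\le\frac14$. Cut the vertical axis, from the bottom, into intervals
\[
H_1,G_1,H_2,G_2,\dots,G_{k-1},H_k,
\]
and the horizontal axis, from the left, into intervals
\[
X_{k-1},\dots,X_{a+1},X,X_a,\dots,X_1 .
\]
The lengths are $\lambda(H_i)=\theta/k$, $\lambda(X)=\theta$ and $\lambda(G_i)=\lambda(X_i)=\frac{1-\theta}{k-1}$. We define a permuton $\Delta$ by spreading mass $\theta/k$ uniformly on one diagonal of each $X\times H_i$, and mass $\lambda(G_i)$ uniformly on one diagonal of each $X_i\times G_i$. We call the former segments \emph{central} and the latter \emph{outer}. The diagonals are chosen as follows.
\begin{itemize}
\item All outer segments are decreasing, except that the one in $X_a\times G_a$ is increasing if $A(k)=a+1$ and $k\ge3$.
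\item For $i\le a$, the segment in $X\times H_i$ slopes so that it cannot contain both $z_i$ and $z_{i+1}$.
\item For $i\ge a+2$, the segment in $X\times H_i$ slopes so that it cannot contain both $z_{i-1}$ and $z_i$. The slope in $X\times H_{a+1}$ is arbitrary.
\end{itemize}

\begin{clm}\label{clm:central}
Every copy of $A$ on the interiors of these segments has at least $\kappa(A)$ central points.
\end{clm}

\begin{proof}[Proof of Claim]
Induction on the values, upwards from $1$ and downwards from $k$ respectively, gives two facts.
\begin{itemize}
\item[(L)] If $v\le a+1$ and $z_1,\dots,z_v$ are central, then $z_v\in X\times H_i$ for some $i\ge v$.
\item[(U)] If $z_{a+1},\dots,z_k$ are central, then $z_{a+1}\in X\times H_i$ for some $i\le a+1$.
\end{itemize}

Suppose that $z_a$ lies to the left of $X$. No outer point is to its upper right, so $z_{a+1},\dots,z_k$ are central. By~(U), $z_{a+1}$ is below $z_a$, which is impossible. So no point of the copy lies to the left of $X$.

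Suppose that the last point lies on a decreasing outer segment in $X_i\times G_i$, where $i\le a$. No outer point is to its lower left, so $z_1,\dots,z_{A(k)-1}$ are central. Then~(L) gives $i\ge\min\{a+1,A(k)-1\}$. If $A(k)\ge a+2$, this is impossible, and so all $k$ points are central.

If $A(k)=a+1$, it follows that all outer points of the copy lie on the segment in $X_a\times G_a$. We must show that there is at most one of them. For $k=2$ this holds because the segment is decreasing. For $k\ge3$, suppose that this increasing segment contains the last two points. Then $A(k-1)<a+1$, and hence $A(k-1)<a$. So $z_a$ lies vertically between these two points, and therefore on the same segment. Now the whole copy is on this segment, and $A$ is increasing. This contradicts $A(k)=A(1)+1$ and $k\ge3$.
\end{proof}

The central segments have total mass $\theta$, so $t(A,\Delta)\le k\theta^{\kappa(A)}$. Let $N=\lfloor\frac1{4ks}\rfloor\ge\frac1{8ks}$, and let $\Gamma$ consist of $N$ copies of $\Delta$, each scaled by $1/N$, placed along the antidiagonal. Since $A(1)<A(k)$, each copy of $A$ lies within one of them. Therefore
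\[
t(A,\Gamma)=N^{1-k}t(A,\Delta)\le(8ks)^{k-1}\,k\,(k\eps)^{\kappa(A)}\;.
\]
For a set of $x$ of measure $\theta$, the fiber $\Gamma_x$ has $k$ atoms of mass $1/k$ at pairwise distance at least $\frac1{2kN}\ge2s$. An open interval of length $2s$ contains at most one of them. Hence $E_s(\Gamma)\ge\theta/k=\eps$, and the proof of Theorem~\ref{thm:main} is complete.

\section{Proof of Theorem~\ref{thm:removal}}\label{sec:removal}

We begin with an outline. A discrete form of the argument of Section~\ref{sec:main} splits the positions into intervals, over each of which $\pi$ essentially uses at most $k-1$ rows. We would like to replace the points in each of these rows by a monotone sequence, in such a way that every $k$-point pattern of the result also occurs in an $A$-avoiding sample of $\pi$. The difficulty is that several intervals may compete for the same row.

We therefore let each interval reserve much thinner rows for its exclusive use. If it cannot do so, it splits into intervals that use fewer of the original rows, and these try again at a finer scale. Only $k$ scales are needed, and each costs a factor of order $d_A(\pi)$.

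Splitting an interval into parts that use fewer rows goes back to Klimo\v sov\'a and Kr\'al'~\cite{KK}. Fox and Wei~\cite{FW2} used the Marcus--Tardos theorem and blow-ups of a sample to test permutations in weaker metrics.

\medskip
A \emph{transversal} of a family of disjoint sets consists of one element from each set. We prove the following statement.

\begin{thm}\label{thm:transversal}
Let $k\ge2$, $A\in\Sym(k)$ and $\pi\in\Sym(n)$, and let $w$ be a positive integer. Suppose that every family of disjoint $w$-element sets of points of $\pi$ has an $A$-avoiding transversal. Then $d_A(\pi)=O\big((w/n)^{1/(k+1)}\big)$.
\end{thm}

\begin{proof}[Deducing Theorem~\ref{thm:removal} from Theorem~\ref{thm:transversal}]
We may assume that $\pi$ contains $h\ge1$ copies of $A$. Put $w=\lfloor h^{1/k}\rfloor+1\le2n\,t(A,\pi)^{1/k}$. A uniformly random transversal of a family of disjoint $w$-element sets contains a given copy with probability at most $w^{-k}<1/h$. So some transversal is $A$-avoiding, and Theorem~\ref{thm:transversal} gives $d_A(\pi)=O\big(t(A,\pi)^{1/(k^2+k)}\big)$.
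\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transversal}]
Let $q=\lfloor(n/w)^{1/(k+1)}\rfloor$. Since $d_A(\pi)\le1$, we may assume that $q$ is large in terms of $k$. For $i\in[k]$, the \emph{rows of level $i$} are the $q^i$ sets of values
\[
\{y\in[n]:(b-1)n/q^i<y\le bn/q^i\},\qquad b\in[q^i]\;.
\]
Each has at most $2n/q^i$ elements, and each level refines the previous one.

Put $K=k^{2^{k-1}}$. An interval $I\subset[n]$ \emph{mixes} a set $R$ of rows if it has subintervals $I^1<\dots<I^K$ such that each row of $R$ contains at least $w$ points over each $I^j$. Every interval mixes the empty set.

\begin{clm}\label{clm:partitions}
There are partitions $\cI_1,\dots,\cI_k$ of $[n]$ into intervals, each refining the previous one, such that $|\cI_i|=O(q^i)$ and the following holds. Each $I\in\cI_i$ mixes a set $R_i(I)$ of at most $k-1$ rows of level $i$, and at most $2kw$ points over $I$ lie outside these rows.
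\end{clm}

\begin{proof}[Proof of Claim]
Let $\cI_0=\{[n]\}$. We construct $\cI_i$ from $\cI_{i-1}$, and all rows in this proof have level $i$. Let $f(I)$ be the least number of points over $I$ left uncovered by $k-1$ rows. Adding a position to $I$ raises $f(I)$ by at most one. So we can split $[n]$ into intervals with $f=kw$ and one final interval, possibly empty, with $f<kw$.

If $f(I)=kw$, then over $I$ there are $k$ sets of $w$ points, no two of which meet the same row. Indeed, take the $w$ lowest points, discard the rest of the row of the highest of them, and repeat. If this stopped after $j\le k-1$ rounds, then $j$ rows would leave fewer than $(j+1)w\le kw$ points uncovered.

Take an $A$-avoiding transversal of all these sets. It meets $k$ different rows over each interval with $f=kw$. Number the rows by the even integers in $[2q^i]$. By Lemma~\ref{lem:grid}, there are fewer than $2C_0q^i$ such intervals. Passing to the common refinement with $\cI_{i-1}$, we obtain $O(q^i)$ intervals $I$. Each comes with a set $R$ of at most $k-1$ rows that covers all but at most $kw$ points over $I$.

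Suppose that $I$ does not mix $R$. Repeatedly cut off the shortest initial interval over which every row of $R$ has at least $w$ points. Counting the remainder, this splits $I$ into at most $K$ pieces. Over each piece some row of $R$ has at most $w$ points. We delete this row from $R$ for that piece, and treat the pieces recursively. The recursion has depth at most $k-1$. So it multiplies the number of intervals by at most $K^{k-1}$, and leaves at most $kw+(k-1)w$ points uncovered over each.
\end{proof}

\begin{clm}\label{clm:reserve}
There is a partition $\cI$ of $[n]$ into intervals, and for each $I\in\cI$ a set $P(I)$ of at most $k-1$ rows, such that
\begin{enumerate}[label=(\roman*)]
\item the rows listed in all the sets $P(I)$ are pairwise disjoint, and in particular none is listed twice,
\item $I$ mixes $P(I)$, and
\item apart from $O(n/q)$ points in total, every point over an interval $I\in\cI$ lies in a row of level $1$ that contains a row of $P(I)$.
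\end{enumerate}
\end{clm}

\begin{proof}[Proof of Claim]
We run a procedure with $k$ rounds, during which some rows become \emph{reserved}. In round $i$, some intervals $I\in\cI_i$ are \emph{active}, and each of them has a set $T_i(I)$ of at most $k-i$ rows of level $1$. In round $1$, all $I\in\cI_1$ are active and $T_1(I)=R_1(I)$.

The active intervals of round $i$ are treated one at a time. If $T_i(I)=\emptyset$, which is always so for $i=k$, we put $I$ into $\cI$ with $P(I)=\emptyset$. Otherwise, consider the intervals $I'\in\cI_{i+1}$ contained in $I$. Call a row of $R_{i+1}(I')$ \emph{free} if it is disjoint from all rows reserved so far. Let $T_{i+1}(I')$ consist of the rows in $T_i(I)$ that contain a free row of $R_{i+1}(I')$.
\begin{itemize}
\item Suppose that $T_{i+1}(I')=T_i(I)$ for some $I'$. In each row of $T_i(I)$ we choose one free row of $R_{i+1}(I')$. We reserve the chosen rows, let them form $P(I)$, and put $I$ into $\cI$.
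\item Otherwise, all the intervals $I'$ become active in round $i+1$. Their sets $T_{i+1}(I')$ are proper subsets of $T_i(I)$, as required.
\end{itemize}
The result is a partition satisfying~(i) and~(ii).

Call a point \emph{lost} if it lies in a row that is reserved at any time, or if for some $i$ it lies over $I\in\cI_i$ but outside the rows of $R_i(I)$. The number of lost points is at most
\[
\sum_{i=1}^{k-1}(k-1)|\cI_i|\frac{2n}{q^{i+1}}+\sum_{i=1}^k2kw|\cI_i|=O(n/q+wq^k)=O(n/q)\;.
\]
Rows reserved up to round $i$ have level at most $i+1$. So a row of $R_{i+1}(I')$ that is not free is contained in a reserved row, and all its points are lost. By induction on $i$, if $I$ is active in round $i$, then every point over $I$ is lost or lies in a row of $T_i(I)$. This gives~(iii).
\end{proof}

Since $q$ is large, (iii) shows that some $P(I)$ is nonempty. We absorb the intervals with $P(I)=\emptyset$ into neighbouring intervals. This preserves (i)--(iii), so we may assume that every $P(I)$ is nonempty.

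For each $I\in\cI$, fix subintervals $I^1<\dots<I^K$ witnessing~(ii). For each $j\in[K]$ and $\rho\in P(I)$, fix $w$ points in the row $\rho$ over $I^j$. Let $W$ be an $A$-avoiding transversal of all these sets. For each $I$ we apply the Erd\H os--Szekeres theorem at most $k-1$ times, once for each row of $P(I)$. This leaves $k$ of the subintervals over which the points of $W$ are monotone in every row of $P(I)$. Let $z(I,\rho,j)$ be the point of $W$ in the row $\rho$ over the $j$th of these $k$ subintervals.

We now define $\tilde\pi$. To each position $x\in I$ assign a row $\rho(x)\in P(I)$. We choose it inside the row of level $1$ containing $\pi(x)$ if possible. If this is impossible, we choose it arbitrarily and call $x$ \emph{exceptional}. Let $\tilde\pi(x)<\tilde\pi(x')$ whenever $\rho(x)<\rho(x')$. The positions with the same row $\rho$ all belong to one interval $I$. We order their values monotonically, in the direction of the sequence $z(I,\rho,1),\dots,z(I,\rho,k)$.

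Consider positions $x_1<\dots<x_k$, with $x_j\in I_j\in\cI$. By construction, their pattern in $\tilde\pi$ is the pattern of the points $z(I_j,\rho(x_j),j)$, $j\in[k]$. These points belong to $W$, so $\tilde\pi$ is $A$-avoiding.

By~(iii), the number $h$ of exceptional positions is $O(n/q)$. Two non-exceptional positions whose values under $\pi$ lie in different rows of level $1$ are ordered in the same way by $\pi$ and $\tilde\pi$. Hence $|\pi(x)-\tilde\pi(x)|\le2n/q+h$ for every non-exceptional $x$, and
\[
\sum_{x=1}^n|\pi(x)-\tilde\pi(x)|\le n(2n/q+h)+hn=O(n^2/q)\;.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

Again we start with an outline. We build a staircase-shaped permutation $Z$. Each stage of it contains chains of overlapping inversions, and the finest chain becomes twice as fine from one stage to the next. We surround $Z$ by further points, so that a nearby $A$-avoiding permutation cannot create any new small configuration in two consecutive stages. A counting argument then shows that the chains must survive, stage by stage, down to a scale far below the permitted displacement. At that scale $Z$ contains a forbidden configuration, which has very low density but cannot be removed.

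Passing information along a staircase, and fixing an embedding by a long monotone sequence, are devices known from hardness proofs for pattern matching; see~\cite{JK}.

In this section, $r\ge1$ and $\ell\ge3$ are fixed integers and $b$ is a large integer. Implicit constants are absolute unless indicated by subscripts. Put $J=rb$ and $m=2\ell\cdot2^J$.

\subsection{The staircase}

A \emph{dyadic interval of depth $s$} is an interval $Q=[a2^{-s},(a+1)2^{-s})\subset[0,1)$ with $a$ an integer. We write $Q^+$ for the next interval of the same depth. The $m$ multiples of $1/m$ in $[0,1)$ are called \emph{labels}. For $0\le j\le J$ let
\[
D_j=\{s:0\le s\le j,\ b\mid s\}\cup\{j\}\;,
\]
so that $|D_j|\le r+1$. The permutation $Z$ is made of \emph{blocks}. Each block is indexed by a dyadic interval $Q$ and consists of horizontally consecutive points, one for each label in $Q$.

\emph{Horizontal order.} The positions are split into \emph{columns} $X_{j,s}$, where $0\le j\le J$ and $s\in D_j$, in lexicographic order. We call $j$ the \emph{stage}. For $j\ge1$, the column $X_{j,s}$ runs through the dyadic intervals $Q$ of depth $s$ from left to right. For each $Q$ it has five blocks indexed by $Q$, in the order
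\[
\text{probes},\quad p_j(Q),\quad\text{probes},\quad q_j(Q),\quad\text{probes}.
\]
They are followed by one block of \emph{marks} for each dyadic interval $Q'\supseteq Q$ that has depth in $D_{j-1}$ and the same right endpoint as $Q$. This block is indexed by $Q'$, and the \emph{depth} of its marks is the depth of $Q'$. The column $X_{0,0}$ has only the blocks $p_0([0,1))$ and $q_0([0,1))$, in this order. Points of the blocks $p_j(Q)$ and $q_j(Q)$ are called \emph{link points}.

\emph{Vertical order.} The values are split into strips $R_0<B_1<R_1<\dots<B_J<R_J$. The strip $B_j$ contains the marks of stage $j$, sorted by depth. The strip $R_j$ contains the link points of stage $j$ and the probes of stage $j+1$, sorted by \emph{nominal height}. With $\eta=4^{-J-2}$, the nominal height of a block indexed by an interval $Q$ of depth $s$ is
\[
\begin{cases}
\sup Q+(s+1)\eta&\text{for }p_j(Q),\\
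\inf Q-(s+1)\eta&\text{for }q_j(Q),\\
\inf Q+2^{-s}/3&\text{for probes.}
\end{cases}
\]
In all strips, ties are broken so that the point further to the right is higher.

We split each $B_j$ into \emph{bands} according to depth. We split each $R_j$ into bands according to whether the nominal height is below $0$, in $(0,1)$, or above $1$. Empty bands are ignored. The column and the band of a point determine whether it is a probe, a link point, or a mark of a given depth.

The nominal height of a probe is at distance at least $2^{-J}/3>(J+1)\eta$ from every multiple of $2^{-J}$. The first three properties below can thus be read off from the definition.
\begin{enumerate}[label=(Z\arabic*)]
\item\label{Z1} The probes of each column form an increasing sequence.
\item\label{Z2} Two link points of $X_{j,s}$ form a decreasing pair exactly when, for some $Q$, the first is in $p_j(Q)$ and the second is in $q_j(Q)$ or $q_j(Q^+)$. A probe of $X_{j+1,s'}$, where $s'\ge s$, lies vertically between them exactly when the second is in $q_j(Q)$ and the index of the probe is contained in $Q$.
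\item\label{Z3} Let $Q'\subsetneq Q$ have depths in $D_j$. Then $q_j(Q')$ is below $q_j(Q)$ exactly when $Q$ and $Q'$ share their left endpoint, and $p_j(Q')$ is above $p_j(Q)$ exactly when they share their right endpoint.
\item\label{Z4} The intersection of a column and a band contains no decreasing triple, and decreasing sequences in $Z$ have length at most $8(r+1)$.
\end{enumerate}
For~\ref{Z4}, note that the link points of a column form two increasing sequences, and the marks of one depth and one stage form one. So each stage is a union of at most $4(r+1)$ increasing sequences. A decreasing sequence meets at most two stages.

\subsection{The pattern and the permutation}

A \emph{shape} is a permutation together with a partition of its positions into intervals, called its columns, and of its values into intervals, called its rows. A \emph{configuration} is a shape whose columns are assigned to distinct columns of $Z$, and whose rows are assigned to disjoint unions of consecutive bands, both in an order-preserving way. An \emph{occurrence} is a copy of the shape in which every point lies in its assigned column and bands. The following configurations are called \emph{constraints}.
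\begin{itemize}
\item An \emph{ordinary constraint of stage $j\in[J]$} has at most $24$ points and no occurrence in $Z$. It uses only columns of stages $j-1$ and $j$, and each of its rows is assigned to a single band that meets one of these stages.
\item The \emph{special constraint}, of stage $J$, has the permutation $(\ell+2,1,2,\dots,\ell+1)$. Its first two points are assigned to $X_{J-1,J-1}$ and the others to $X_{J,J}$. Its only row is assigned to $R_{J-1}$.
\end{itemize}
There are $O_r(b)$ constraints. We order them so that the stages are nondecreasing.

\emph{The pattern.} Place all shapes with at most $24$ points, and then the shape of the special constraint, along the diagonal, each to the upper right of the previous one. To the upper right of all of them place a decreasing sequence $T$ of length $2L$, the \emph{guard}. Here $L=O(r)$ is chosen below.

For each row of each shape add two \emph{row fences}, at heights just below and just above this row. Horizontally, all row fences lie between the two middle points of $T$, and they form a decreasing sequence. For each column of each shape add two \emph{column fences}, just to the left and just to the right of this column. Vertically, all column fences lie between the two middle points of $T$, and they also form a decreasing sequence.

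The resulting pattern $A$ does not depend on $b$. Its order is $k=\ell+2L+C_1$ for an absolute constant $C_1$. Decreasing sequences in $A\setminus T$ have length $O(1)$.

\emph{The permutation.} Draw $Z$ in the interior of $[0,1]^2$. The intervals of $[0,1]$ before, between and after the bands, and likewise the columns, are called \emph{gaps}. For each constraint $\phi$, with shape $F$, we add a copy of $A\setminus F$, called the \emph{frame} of $\phi$. The two fences of each row of $F$ get heights in the gaps directly below and above the assigned bands. The two fences of each column of $F$ get positions in the gaps directly before and after the assigned column. All other coordinates of the frame lie outside $[0,1]$. Thus the frame and any occurrence of $\phi$ together form a copy of $A$.

On each axis, within each gap and within each of the two half-lines outside $[0,1]$, we let earlier frames use smaller coordinates than later frames. Finally, we replace every point of every frame by a tiny increasing block of $3m$ points. The resulting permutation $\pi$ has order $n$ with $m\le n=O_{r,\ell}(bm)$. We write $T_\phi$ for the guard of the frame of $\phi$.

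\begin{clm}\label{clm:LDS}
There is an absolute integer constant $C_2$ such that a decreasing sequence in $\pi$ has at most $C_2r$ points outside the guards.
\end{clm}

\begin{proof}[Proof of Claim]
For the points of $Z$ we use~\ref{Z4}. In each of the four corner regions, where both coordinates are outside $[0,1]$, a decreasing sequence stays in one frame. So it has $O(1)$ points there outside the guards.

The points directly to the right of $[0,1]^2$ are row fences. Along a decreasing sequence of them, the stages of the frames are nondecreasing. If the first stage is $j$, then the whole sequence lies in gaps adjacent to the bands that meet stages $j-1$ and $j$. There are $O(r)$ such gaps. Within one gap the sequence stays in one frame, and so has at most two points.

The points directly above $[0,1]^2$ are column fences. Here the stages are nonincreasing while the sequence moves to the right. So it stays in gaps adjacent to the columns of two stages, and the same bound follows. There are no other points.
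\end{proof}

We set $L=C_2r+2$.

\begin{clm}\label{clm:few}
We have $t(A,\pi)=O_{r,\ell}\big(2^{-br(\ell-1)}\big)$.
\end{clm}

\begin{proof}[Proof of Claim]
Consider a copy of $A$ in $\pi$. The image of $T$ meets at most one guard $T_\phi$, and by Claim~\ref{clm:LDS} it has at least $L+2$ points there. So each half of $T$ has points in two different blocks of $T_\phi$.

The images of the row fences therefore lie in the horizontal span of $T_\phi$. This span contains only $T_\phi$ and the row fences of the frame of $\phi$. Each of these images is to the lower left of points from two different blocks of $T_\phi$, so it is not in $T_\phi$. Since the row fences are decreasing and the blocks are increasing, every row fence is mapped into its own block in the frame of $\phi$. By symmetry, the same holds for the column fences. Hence the shape of $\phi$ is mapped to an occurrence of $\phi$ in $Z$, and $\phi$ is the special constraint.

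By~\ref{Z2}, the copy contains $\ell$ probes of $X_{J,J}$ whose indices lie in one dyadic interval of depth $J-1$. Each such interval accounts for $12\ell$ probes of this column. So $\pi$ has at most $2^J\binom{12\ell}{\ell}n^{k-\ell}$ copies of $A$. The claim follows since $n\ge2^J=2^{br}$.
\end{proof}

\subsection{The distance from avoidance}

Suppose, for a contradiction, that some $A$-avoiding $\tilde\pi\in\Sym(n)$ satisfies
\begin{equation}\label{eq:close}
\sum_{i=1}^n|\pi(i)-\tilde\pi(i)|<2^{-b-1}m^2\;.
\end{equation}
We view $\tilde\pi$ as a new vertical order $\prec$ on the points of $\pi$. A point is \emph{good} if its value changes by less than $m/2$, and \emph{bad} otherwise. There are fewer than $2^{-b}m$ bad points, and two good points whose values differ by at least $m$ keep their order.

Every block of a frame has a good point in its middle third. These points keep their order relative to each other and to all good points of $Z$. By~\ref{Z4}, every band is used by some ordinary constraint, so any two bands are separated by a fence. Hence good points in different bands keep their order too. As $\tilde\pi$ avoids $A$, it follows that
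\begin{equation}\label{eq:noconstraint}
\text{good points of $Z$, ordered by $\prec$, form no occurrence of a constraint.}
\end{equation}
By the definition of the ordinary constraints, every set of at most $24$ good points from two consecutive stages has a \emph{realisation}. By this we mean an injective map to $Z$ that preserves columns, bands and the horizontal order, and takes $\prec$ to the original vertical order. In particular, by~\ref{Z1}, the good probes of each column are increasing with respect to $\prec$.

Call a label bad if some bad point of $Z$ carries it. By averaging, there are dyadic intervals $[0,1)=S_0\supset S_1\supset\dots\supset S_r$ such that $S_i$ has depth $ib$ and the proportion of bad labels in $S_i$ is less than $2^{-b}$. A dyadic interval is \emph{relevant} if it is $S_0$, or if for some $i<r$ it is contained in $S_i$ and has depth in $(ib,(i+1)b]$. Every relevant interval contains a label that is not bad. So we can fix a good \emph{representative} in each block with a relevant index. In comparisons by $\prec$, the name of a block stands for its representative.

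Let $\cQ_j$ be the set of relevant intervals with depth in $D_j$. We say that stage $j$ is \emph{intact} if the following hold for all $Q,Q'\in\cQ_j$.
\begin{enumerate}[label=(I\arabic*)]
\item\label{I1} If $Q'=Q^+$, then $q_j(Q')\prec p_j(Q)$.
\item\label{I2} If $Q'\subsetneq Q$ and they share their left endpoint, then $q_j(Q')\prec q_j(Q)$. If $Q'\subsetneq Q$ and they share their right endpoint, then $p_j(Q)\prec p_j(Q')$.
\end{enumerate}
Stage $0$ is intact, since $\cQ_0=\{S_0\}$.

\begin{clm}\label{clm:trap}
Let $j\in[J]$, and suppose that stage $j-1$ is intact. Let $s\in D_j$, and let $Q\in\cQ_{j-1}$ have depth at most $s$. Then every good probe $z$ of $X_{j,s}$ whose index is contained in $Q$ satisfies $q_{j-1}(Q)\prec z\prec p_{j-1}(Q)$.
\end{clm}

\begin{proof}[Proof of Claim]
We omit the subscript $j-1$ and use induction on the depth $s'$ of $Q$. For $s'=0$, the three points lie in three different bands, in the stated order.

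Let $ib<s'\le(i+1)b$. The relevant intervals of depth $s'$ form a partition $Q_1<\dots<Q_h$ of $S_i$. Let $Y_a$ be the set of good probes of $X_{j,s}$ with index contained in $Q_a$. Each $Y_a$ is nonempty. By induction and~\ref{I2}, every $z\in Y_1\cup\dots\cup Y_h$ satisfies
\[
q(Q_1)\prec q(S_i)\prec z\prec p(S_i)\prec p(Q_h)\;.
\]
Let $\alpha(z)$ be the least $a$ with $z\prec p(Q_a)$. By~\ref{I1}, we have $q(Q_{\alpha(z)})\prec z\prec p(Q_{\alpha(z)})$. As the good probes are increasing, $\alpha$ is nondecreasing from left to right.

Suppose that $\alpha(z)=\alpha(z')$ for some $z\in Y_a$ and $z'\in Y_{a'}$ with $a<a'$. The representative of the marks of $X_{j,s}$ indexed by $Q_a$ lies horizontally between $z$ and $z'$. Realise these three points together with the representatives of $p(Q_{\alpha(z)})$ and $q(Q_{\alpha(z)})$. By~\ref{Z2}, the images of $z$ and $z'$ have indices in one dyadic interval of depth $s'$. But in $Z$ no mark of depth $s'$ lies between two such probes, a contradiction.

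So the nondecreasing function $\alpha$ takes disjoint sets of values in $[h]$ on the $h$ nonempty sets $Y_a$. Hence $\alpha=a$ on $Y_a$.
\end{proof}

\begin{clm}\label{clm:intact}
Let $j\in[J]$. If stage $j-1$ is intact, then so is stage $j$.
\end{clm}

\begin{proof}[Proof of Claim]
Let $Q\in\cQ_j$ have depth $s$. Its \emph{source} $P$ is $Q$ itself if $s<j$, and the dyadic interval of depth $j-1$ containing $Q$ if $s=j$. Then $P\in\cQ_{j-1}$, and the one or two intervals of depth $s$ in $P$ are relevant. Let $Y(Q)$ consist of the representatives of $p_{j-1}(P)$, of $q_{j-1}(P)$, and of the five or ten blocks of probes and link points in $X_{j,s}$ with index contained in $P$. So $|Y(Q)|\le12$.

Consider any realisation of $Y(Q)$. By Claim~\ref{clm:trap} and~\ref{Z2}, the first two points go to $p_{j-1}(P^*)$ and $q_{j-1}(P^*)$ for some interval $P^*$ of the same depth as $P$, and the probes go to probes with indices contained in $P^*$. The remaining two or four link points lie horizontally between these probes, and are separated from each other by them. So they go, in order, to the two or four link blocks of $X_{j,s}$ with indices contained in $P^*$. In particular, the representatives of $p_j(Q)$ and $q_j(Q)$ go to $p_j(Q^*)$ and $q_j(Q^*)$, where $Q^*$ is the image of $Q$ under the translation taking $P$ to $P^*$.

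Now let $Q_1,Q_2\in\cQ_j$ have sources $P_1,P_2$, and fix a realisation of $Y(Q_1)\cup Y(Q_2)$.

To prove~\ref{I1}, let $Q_2=Q_1^+$. If $P_1=P_2$, then $P_1^*=P_2^*$. Otherwise $P_2=P_1^+$. In this case $P_2^*$ comes after $P_1^*$, by the horizontal order. Moreover $q_{j-1}(P_2)\prec p_{j-1}(P_1)$, so~\ref{Z2} gives $P_2^*=(P_1^*)^+$. In both cases $Q_2^*=(Q_1^*)^+$. Thus $q_j(Q_2^*)$ is below $p_j(Q_1^*)$ in $Z$, and hence $q_j(Q_2)\prec p_j(Q_1)$.

To prove~\ref{I2}, let $Q_2\subsetneq Q_1$ share their left endpoint. Then $Q_2\subseteq P_2\subseteq P_1=Q_1$, and all these intervals share their left endpoint. If $P_1=P_2$, then $P_1^*=P_2^*$. Otherwise, Claim~\ref{clm:trap} applies to a probe of $Y(Q_2)$ both with $P_1$ and with $P_2$. By~\ref{Z2}, the index of its image is contained in both $P_1^*$ and $P_2^*$, so $P_2^*\subsetneq P_1^*$. Since $q_{j-1}(P_2)\prec q_{j-1}(P_1)$, property~\ref{Z3} shows that $P_1^*$ and $P_2^*$ share their left endpoint. In both cases $Q_2^*\subsetneq Q_1^*$ share their left endpoint, and~\ref{Z3} gives $q_j(Q_2)\prec q_j(Q_1)$. The argument for right endpoints is the same, with $p$ in place of $q$ and the comparisons reversed.
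\end{proof}

By induction, all stages are intact. Apply Claim~\ref{clm:trap} with $j=s=J$ to the interval $Q$ of depth $J-1$ containing $S_r$. A block of probes of $X_{J,J}$ indexed by $S_r$ has $2\ell$ points, of which at least $\ell$ are good. With respect to $\prec$, these are increasing and lie between $q_{J-1}(Q)$ and $p_{J-1}(Q)$. This is an occurrence of the special constraint, contradicting~\eqref{eq:noconstraint}.

Therefore no $A$-avoiding permutation satisfies~\eqref{eq:close}. Since $n=O_{r,\ell}(bm)$, this and Claim~\ref{clm:few} give, for large $b$,
\[
d_A(\pi)\ge2^{-b-1}\frac{m^2}{n^2}\ge4^{-b}
\qquad\text{and}\qquad
t(A,\pi)\le2^{-br(\ell-2)}\le d_A(\pi)^{r(\ell-2)/2}\;.
\]
As $b\to\infty$ we have $t(A,\pi)\to0$, so $d_A(\pi)\to0$ by Theorem~\ref{thm:removal}.

It remains to choose $r$ and $\ell$. The order of $A$ is $\ell+2C_2r+4+C_1$. Given a large $k$, take $r=\lfloor k/(4C_2)\rfloor$ and choose $\ell$ so that this order equals $k$. Then $\ell\ge k/2-O(1)$ and $r(\ell-2)/2=\Omega(k^2)$. This proves Theorem~\ref{thm:lower}.

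\section{Discussion and further questions}\label{sec:discussion}

\subsection{Finding a copy by sampling}

Theorem~\ref{thm:transversal} also bounds the size of a random sample needed to detect that a permutation is far from avoiding $A$.

\begin{cor}\label{cor:test}
Let $k\ge2$, $A\in\Sym(k)$ and $0<\eps\le\frac12$. If $d_A(\pi)\ge\eps$, then a sample of $O(\eps^{-k-1}\log\frac1\eps)$ independent uniformly random points of $\pi$ contains a copy of $A$ with probability at least $\frac23$.
\end{cor}

\begin{proof}
Let $n$ be the order of $\pi$, and let $w=\lceil c\eps^{k+1}n\rceil$ with $c>0$ small in terms of $k$. Some family of disjoint $w$-element sets has no $A$-avoiding transversal. For $w=1$ we take all singletons. For $w\ge2$ we have $w\le2c\eps^{k+1}n$, and we apply Theorem~\ref{thm:transversal}. The family has at most $n/w\le\eps^{-k-1}/c$ members. By the union bound, $\lceil\frac nw\ln\frac{3n}w\rceil$ random points meet all of them with probability at least $\frac23$.
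\end{proof}

A sample of size $h$ contains at most $h^kt(A,\pi)$ copies of $A$ in expectation. So for the patterns of Theorem~\ref{thm:lower}, the exponent $k+1$ in Corollary~\ref{cor:test} is optimal up to an absolute constant factor. In particular, it cannot be replaced by a number independent of the pattern.

\subsection{The exponent of a given pattern}

Let $\beta(A)$ be the infimum of all $\beta$ such that $t(A,\pi)=\Omega(d_A(\pi)^\beta)$ for all $\pi$. Theorems~\ref{thm:removal} and~\ref{thm:lower} give the order of magnitude of the largest $\beta(A)$ over $A\in\Sym(k)$. Unlike Theorem~\ref{thm:main}, they do not give the exponent of each pattern, and the patterns of Section~\ref{sec:lower} are very special.

\begin{qu}
Is $\max_{A\in\Sym(k)}\beta(A)=(1+o(1))k^2$? Is $\beta(A)=O(k)$ for almost all $A\in\Sym(k)$?
\end{qu}

We have also made no attempt to optimise the constants in Theorem~\ref{thm:main}. Our constant $c$ comes from the Marcus--Tardos constant of a permutation of order $4k^2$, and its true dependence on $A$ remains open.

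\end{document}
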